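\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\J}{\mathcal J}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Galoisian criteria for non-Hamiltonian integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We turn the Galoisian obstruction of Ayoul--Zung into a necessary and sufficient condition for formal integrability along a solution, valid for every vector field. We then find the resonance threshold up to which virtual commutativity of the Galois groups of all variational equations is itself sufficient, and give counterexamples for every torus beyond it. We also obtain a meromorphic converse that allows resonances and Jordan blocks. For Hamiltonian systems, the formal converse of the Morales--Ramis--Sim\'o theorem holds with two degrees of freedom and fails with three or more.

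\medskip\noindent\textbf{R\'esum\'e.} Nous transformons l'obstruction galoisienne d'Ayoul--Zung en une condition n\'ecessaire et suffisante d'int\'egrabilit\'e formelle le long d'une solution. Nous d\'eterminons le seuil de r\'esonance jusqu'auquel la commutativit\'e virtuelle suffit, et nous \'etudions la convergence ainsi que le cas hamiltonien.
\end{abstract}

\section{Introduction}

Building on the work of Morales, Ramis and Sim\'o \cite{MRS}, Ayoul and Zung \cite{AZ} proved that the variational equations of a meromorphically integrable vector field, along a non-stationary solution, have virtually Abelian differential Galois groups at all orders. In this note we replace this necessary condition by a necessary and sufficient one. The idea is to keep track of how the Galois groups act. Together they form a group of formal diffeomorphisms at one point of the solution, and a formal structure at that point extends along the solution exactly when this group preserves it.

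Let $X$ be a holomorphic vector field on a complex manifold $M$ of dimension $m\ge2$. Let $\Gamma$ be a connected immersed invariant curve, and $x_0\in\Gamma$ a point with $X(x_0)\ne0$. Denote by $G_n$ the Galois group of the variational equation of order $n$ over the field of meromorphic functions on $\Gamma$. The group $G=\varprojlim G_n$ acts on $A=\widehat{\mathcal O}_{M,x_0}$, and its Lie algebra $\g$ consists of formal vector fields at $x_0$. Put $F=\Frac A$, and let $\bar F$ be its algebraic closure.

An \emph{integrable system of type $(k,l)$}, where $k+l=m$, consists of generically independent commuting vector fields $X_1=X,X_2,\dots,X_k$ and functionally independent common first integrals $f_1,\dots,f_l$ (see \cite{Bo,AZ}). We call $X$ \emph{formally integrable along $\Gamma$} if it has such a system whose members are formal meromorphic along $\Gamma$, possibly finite-valued (Section 2). This is implied by meromorphic integrability near $\Gamma$, or near a finite cover of $\Gamma$.

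\begin{theorem}\label{t1}
The vector field $X$ is formally integrable of type $(k,l)$ along $\Gamma$ if and only if $\g$ preserves an integrable system of type $(k,l)$ with coefficients in $\bar F$. In that case all the groups $G_n$ are virtually Abelian. The same equivalence holds for single-valued systems, with $G$ and $F$ in place of $\g$ and $\bar F$.
\end{theorem}

Whether virtual commutativity is enough depends on the resonances of the first variational equation. A maximal torus $T$ of $G_1$ acts on the normal space of $\Gamma$ with characters $\chi_1,\dots,\chi_{m-1}$. Put
\[
\rho=\operatorname{rank}\,\{\alpha\in\mathbb Z_{\ge0}^{m-1}:\ \chi_1^{\alpha_1}\cdots\chi_{m-1}^{\alpha_{m-1}}=1\}.
\]
Thus $\rho$ is the number of independent $T$-invariant monomials. Even $\rho=0$ allows resonances $\chi^\alpha=\chi_j$, and it puts no restriction on the unipotent part of $G_1$.

\begin{theorem}\label{t2}
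\textup{(i)} If $\rho\le1$, and in particular if $m=2$, then $X$ is formally integrable along $\Gamma$ if and only if all the $G_n$ are virtually Abelian.

\textup{(ii)} For every diagonal torus $T\subset GL_{m-1}(\bbC)$ with $\rho\ge2$, there is a polynomial vector field on $\bbC^m$ such that, along $\Gamma=\bbC^*\times\{0\}$, we have $G_1=T$, all the $G_n$ are Abelian, and $X$ is not formally integrable.
\end{theorem}

So the obstruction in Theorem \ref{t1} is strictly stronger than the one in \cite{AZ}. The simplest example is
\begin{equation}\label{ex}
X=x\frac{\partial}{\partial x}+(y_1+y_2)\Big(y_1\frac{\partial}{\partial y_1}+\sqrt2\,y_2\frac{\partial}{\partial y_2}\Big).
\end{equation}

For meromorphic integrability the threshold is one step lower. When all the $G_n$ are virtually Abelian, $T$ lifts uniquely to $G$. We say that $T$ \emph{converges} if $\Lie T\subset\g$ consists of convergent vector fields. We write (M) for the property that $X$ is meromorphically integrable near some finite unramified cover of $\Gamma$.

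\begin{theorem}\label{t3}
Assume that $X$ has no zero on $\Gamma$.

\textup{(i)} If $\rho=0$, then \textup{(M)} holds if and only if all the $G_n$ are virtually Abelian and $T$ converges. For any $\rho$, these two conditions imply \textup{(M)} provided that $\g$ annihilates the $T$-invariant first integrals of $X$ in $A$.

\textup{(ii)} If some monodromy matrix of the normal variational equation has all its eigenvalues of modulus $<1$, then \textup{(M)} holds if and only if all the $G_n$ are virtually Abelian.

\textup{(iii)} For every diagonal torus $T$ with $\rho\ge1$, there are two systems with $G_1=T$, with $T$ convergent, and with the same Abelian group $G$ up to formal conjugacy, of which one satisfies \textup{(M)} and the other does not.
\end{theorem}

By (iii), the group $G$ cannot decide meromorphic integrability in general. This is why Theorem \ref{t1} is a formal statement.

\begin{theorem}\label{t4}
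Let $X$ be Hamiltonian with $d$ degrees of freedom. If $\dim T\ge d-2$, and in particular if $d=2$, then $X$ is formally Liouville integrable along $\Gamma$ if and only if all the $G_n$ are virtually Abelian. For every $d\ge3$ there is a polynomial Hamiltonian with $\dim T=d-3$ and all $G_n$ Abelian which is not formally Liouville integrable.
\end{theorem}

The closest earlier work is by Combot \cite{Co}. He proved a converse to \cite{AZ} along an algebraic curve whose normal variational equation is Fuchsian, with virtually diagonal and Diophantine monodromy. He assumes in addition either that the monodromy is non-resonant, or that the Galois groups of the higher normal variational equations do not grow. Theorems \ref{t1} and \ref{t2}(i) need none of these hypotheses, and Theorem \ref{t3}(ii) gives convergence in the presence of resonances, Jordan blocks and growing groups. We do not revisit small divisors, which Combot handles by his Diophantine condition: apart from case (ii), convergence of $T$ is left as a condition to be checked.

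The principle that first integrals give invariants of the monodromy or Galois group goes back to Ziglin \cite{Zi} and to Morales and Ramis. Casale \cite{Ca} derived obstructions from the Malgrange pseudogroup, and formal first integrals were studied as rational solutions of the variational equations in \cite{ABSW}. Our use of torus actions follows Zung \cite{Zu}. Theorem \ref{t2} is analogous to a result of Yamanaka \cite{Ya} on normal forms at an equilibrium, which is stated with a different count of resonances.

Sections 2 and 3 give the definitions and prove Theorem \ref{t1}. Sections 4 and 5 prove the converse statements, Section 6 contains the counterexamples, and Section 7 treats the Hamiltonian case.

\section{Variational equations and formal integrability}

Let $K$ be the field of meromorphic functions on $\Gamma$, with the derivation $X|_\Gamma$. Let $\J_n$ be the $K$-algebra of meromorphic sections of the bundle over $\Gamma$ of $n$-jets of functions on $M$, and put $\J=\varprojlim\J_n$. Vector bundles on $\Gamma$ are meromorphically trivial, so $\J$ is a ring of power series in $m$ variables over $K$.

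In local coordinates $z$ on $M$, an element of $\J$ is a series in $z-z(s)$ whose coefficients are meromorphic functions of the base point $s\in\Gamma$. We can let $X$ act on the variable $z$, or on the variable $s$ with $z$ fixed. This gives two commuting derivations of $\J$, which we denote by $X$ and $\partial$. Their sum $D=X+\partial$ preserves the maximal ideal. The connection induced by $D$ on $\J_n$ is the dual variational equation of order $n$ of \cite{MRS,AZ}: its horizontal sections are the jets transported by the flow.

Let $R$ be a ring of power series in $z_1,\dots,z_m$ over a field of characteristic $0$. A \emph{tensor over} $R$, or over an extension of $R$, is a tensor in the $\partial/\partial z_a$ and $dz_a$ with coefficients in that ring. Derivations extend uniquely to algebraic extensions and act on tensors by Lie derivative. A tensor is \emph{preserved} by a derivation, or \emph{invariant} under it, if it is annihilated by it.

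A tensor $\tau$ over $\Frac R$ has a non-zero \emph{ideal of denominators}, consisting of the $a\in R$ such that $a\tau$ is a tensor over $R$. This ideal is stable under the derivations and automorphisms that preserve $\tau$. Ideals of $R$ are closed for the adic topology, which gives two facts.
\begin{itemize}
\item[(D1)] A non-zero ideal stable under $\partial/\partial z_1$ contains a non-zero series not involving $z_1$. Indeed, by Taylor's formula it contains the coefficients in $z_1$ of each of its elements.
\item[(D2)] An ideal stable under a diagonal linear vector field, or a diagonal torus, contains the eigencomponents of each of its elements. Indeed, this holds modulo each power of the maximal ideal.
\end{itemize}

A \emph{formal meromorphic tensor along $\Gamma$} is a $\partial$-invariant tensor over $\Frac\J$. A \emph{finite-valued} one is a $\partial$-invariant tensor over the algebraic closure of $\Frac\J$. For example, if $M=\Gamma\times\bbC^{m-1}$, the formal meromorphic functions along $\Gamma$ are the quotients of series $\sum a_\alpha y^\alpha$ with $a_\alpha\in K$. To see this, take the Taylor expansions of the elements of $K$ as coefficient field of $\J$. Then $\partial$ is a unit times a partial derivative, and (D1) applies.

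``Meromorphic near $\Gamma$'' refers to sections of the sheaf of meromorphic germs on $M$ pulled back to $\Gamma$. A tensor $\tau$ which is meromorphic near $\Gamma$ is formal meromorphic along $\Gamma$. Indeed, it has locally a minimal holomorphic denominator $h$, unique up to a unit. The $n$-jets of the multiples of $h$ form a meromorphic subbundle of the jet bundle, hence an ideal $I_n\subset\J_n$. The maps $I_{n+1}\to I_n$ are onto and $I_n\neq0$ for large $n$. For $0\ne a\in\varprojlim I_n$, the product $a\tau$ is a tensor over $\J$.

\section{Formal integrability and differential Galois groups}

Let $L_n$ be the Picard--Vessiot field of $(\J_n,D)$, taken inside the field of meromorphic germs on $\Gamma$ at $x_0$. Put $L=\bigcup L_n$ and $\J_L=\varprojlim L\otimes_K\J_n$. The group $G=\mathrm{Gal}(L/K)$ acts on $\J_L$ with fixed ring $\J$, and it commutes with $D$ and $X$.

Evaluation at $x_0$ identifies the ring of $D$-invariants of $\J_L$ with $A$. If $A_n$ denotes the algebra of $n$-jets at $x_0$, then $L\otimes_K\J_n=L\otimes_\bbC A_n$. In flow-box coordinates $(t,y)$ at $x_0$, where $X=\partial/\partial t$ and $\Gamma=\{y=0\}$, the element $t\in A$ corresponds to the horizontal section $t-t(s)$, and $y_i\in A$ corresponds to $y_i$. In particular, an $X$-invariant tensor which is meromorphic near $\Gamma$ is identified with its own germ at $x_0$.

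Thus $G_n$ is an algebraic group of automorphisms of $A_n$, and $G$ acts on $A$ preserving $X$. The kernel of $G_n\to G_1$ is unipotent, hence connected. So $G^0=\varprojlim G_n^0$ has finite index in $G$. We put $\g=\varprojlim\Lie G_n$; it maps onto each $\Lie G_n$. Replacing $\Gamma$ by a finite cover replaces $G$ by a subgroup of finite index and does not change $\g$.

\begin{lemma}\label{conn}
A tensor over $F$ is $G^0$-invariant if and only if it is $\g$-invariant.
\end{lemma}

\emph{Proof.} Write it as $\tau=\theta/a$ with $\theta$ and $a$ over $A$. It is fixed by $\sigma\in G$ if and only if $a\,\sigma\theta=(\sigma a)\theta$, which is a closed condition for the adic topology. Let $Y\in\g$. If $\tau$ is fixed by all $\exp(cY)$, differentiation in $c$ gives $Y\tau=0$. If $Y\tau=0$, then $a\,Y^j\theta=(Y^ja)\theta$ for all $j$, so $\exp Y$ fixes $\tau$. Finally, the group generated by $\exp\g$ maps onto each $G_n^0$, so it is dense in $G^0$. \fin

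The next proposition is the main step. Its second part uses the cotangent lift of \cite{AZ} to handle finite-valued vector fields. We embed $\bar F$ and the algebraic closure of $\Frac\J$ in an algebraic closure $\Omega$ of $\Frac\J_L$.

\begin{prop}\label{descent}
\textup{(i)} The $D$-invariant tensors over $\Frac\J$ are exactly the $G$-invariant tensors over $F$.

\textup{(ii)} A function or vector field $V$ over $\Omega$ is algebraic over $\Frac\J$ and $D$-invariant if and only if it is algebraic over $F$ and $\g$-invariant.
\end{prop}

\emph{Proof.} (i) Let $\tau$ be a tensor over $\Frac\J_L$, let $I$ be its ideal of denominators, and let $I_n$ be the image of $I$ in $L\otimes_\bbC A_n$.

Suppose that $D\tau=0$. Then $I_n$ is a $D$-stable $L$-subspace. Take its reduced echelon basis with respect to a basis of $A_n$. The derivative of each basis vector lies in $I_n$ and has zero pivot coordinates, so it vanishes. Hence $I_n=L\otimes_\bbC(I_n\cap A_n)$, and the maps $I_{n+1}\cap A_{n+1}\to I_n\cap A_n$ are onto. Since $I$ is closed and non-zero, it contains a non-zero $a\in A$. Then $a\tau$ is a $D$-invariant tensor over $\J_L$, that is, a tensor over $A$. So the $D$-invariant tensors over $\Frac \J_L$ are the tensors over $F$.

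Suppose instead that $\tau$ is $G$-invariant. The reduced echelon basis of $I_n$ with respect to a basis of $\J_n$ is unique, hence fixed by $G$. The same argument shows that the $G$-invariant tensors over $\Frac \J_L$ are the tensors over $\Frac\J$. The two statements together give (i).

(ii) We regard a vector field as a fibrewise linear function on the cotangent bundle, so that in both cases $V$ lies in the domain $\Omega[p_1,\dots,p_m]$. If $V$ is algebraic over one of our two base fields, let $P_V(\xi)=\prod(\xi-V')$, where $V'$ runs over the distinct conjugates of $V$ over that field. The coefficients of $P_V$ are symmetric tensors over the base field.

A derivation of the base field preserves $V$ if and only if it preserves these coefficients. In one direction this holds because its extension commutes with conjugations. In the other, differentiate $P_V(V)=0$ and use $P_V'(V)\ne0$. Note also that a root $V$ of any monic polynomial whose coefficients are symmetric tensors over a field is algebraic over that field, as one sees by evaluating on a basis of covectors.

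Let $V$ be algebraic over $\Frac\J$ with $DV=0$. By (i), the coefficients of $P_V$ are $G$-invariant tensors over $F$. So $V$ is algebraic over $F$, and differentiating $P_V(V)=0$ shows that $\g V=0$.

Conversely, let $V$ be algebraic over $F$ with $\g V=0$. Then $DV=0$, because $D$ vanishes on $\bar F$. By Lemma \ref{conn}, the polynomial $P_V$ over $F$ is $G^0$-invariant. The product of its translates by $G/G^0$ is $G$-invariant, so by (i) its coefficients are tensors over $\Frac\J$. Hence $V$ is algebraic over $\Frac\J$. \fin

\emph{Proof of Theorem \ref{t1}.} Every member of an integrable system is $X$-invariant. For $X$-invariant tensors, invariance under $\partial$ is the same as invariance under $D$. The conditions of commutation and independence can be read over $\Omega$. So both equivalences follow from Proposition \ref{descent}.

Suppose that $\g$ preserves a system $(X_i;f_j)$, and let $Y\in\g$. The $X_i$ span the common kernel of the $df_j$, so $Y=\sum c_iX_i$ with $c_i\in\bar F$. From $[X_j,Y]=0$ we get $X_jc_i=0$ for all $i,j$. Any two vector fields of this form commute. So $\g$ is Abelian, and so is each $\Lie G_n$. \fin

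Applied to a finite cover of $\Gamma$, the proof also shows that if (M) holds, then $\g$ preserves the germ at $x_0$ of the meromorphic system.

\section{Resonances and the formal converse}

We use the following theorem of Rosenlicht \cite[Theorem 2]{Ro}. If an algebraic group acts on a geometrically integral variety, the transcendence degree of the field of invariants is the codimension of a generic orbit.

\begin{lemma}\label{ros}
Let $P$ be a geometrically integral algebra over a field $\kappa$ of characteristic $0$, generated by a finite-dimensional subspace $W$. Let $\mathcal F$ be a commuting family of $\kappa$-linear automorphisms and derivations of $P$ preserving $W$, which contains a derivation $X\ne0$. Then there are commuting $\kappa$-derivations $X_1=X,\dots,X_r$, independent over $\Frac P$, and common first integrals $f_1,\dots,f_s\in\Frac P$, algebraically independent over $\kappa$, all $\mathcal F$-invariant and with $r+s=\dim P$.
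\end{lemma}

\emph{Proof.} Let $\mathcal A\subset\operatorname{End}W$ be the commutative algebra generated by $\mathcal F$. The invertible elements of $\mathcal A$ that extend to automorphisms of $P$ form a commutative algebraic group $H$. It contains the automorphisms in $\mathcal F$, and $\Lie H$ contains the derivations in $\mathcal F$. In characteristic $0$, the dimension $r$ of a generic orbit is the rank of $\Lie H$ over $\Frac P$. Choose the $X_i$ in $\Lie H$, and the $f_j$ by Rosenlicht's theorem. \fin

For the rest of this section we assume that $G^0$ is Abelian. The maps $G^0_{n+1}\to G_n^0$ induce isomorphisms of the maximal tori, whose limit is the lift $T\subset G^0$. Let $B\subset A$ be the ring of first integrals of $X$. Taking weight components, we choose formal coordinates $(t,y)$ in which $X=\partial/\partial t$, $B=\bbC[[y]]$, $t$ is $T$-invariant, and each $y_i$ is a weight vector. The weights of the $y_i$ are the $\chi_i$, up to simultaneous inversion.

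Let $B_\chi$ be the weight spaces of $B$, and put
\[
\kappa=\Frac(B^T),\qquad P=\kappa[t,y]\subset F,\qquad W=\kappa+\kappa t+\sum_i\kappa B_{\mathrm{weight}(y_i)} .
\]
By Gordan's lemma, the exponents of a given weight form a finite union of translates of the monoid of invariant exponents. So each $B_\chi$ is generated over $B^T$ by finitely many monomials. Hence $W$ is a finite-dimensional $\kappa$-space which generates $P$. Since $G^0$ and $\g$ commute with $T$ and $X$, they preserve $\kappa$ and $W$. So does $X$.

The group generated by the invariant monomials consists of all the invariant Laurent monomials in the variables that occur in them. It is therefore saturated. So the group of all Laurent monomials in $y$ has a basis $u_1,\dots,u_\rho,w_1,\dots,w_{m-1-\rho}$ in which the $u_i$ are a basis of that subgroup.

In the coordinates $(t,u,w)$, the fields $\partial/\partial t$ and $\partial/\partial w_j$ annihilate $\kappa$. Hence $\Frac P=\kappa(t,w)$ is purely transcendental over $\kappa$, and its $\kappa$-derivations are vector fields over $F$ annihilating the $u_i$. Elements of $\kappa(t,w)$ that are algebraically independent over $\kappa$ have independent differentials in $(t,w)$. They therefore remain functionally independent when the $u_i$ are adjoined.

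\begin{prop}\label{vertical}
If $\g$ is Abelian and annihilates $B^T$, then $X$ is formally integrable along $\Gamma$.
\end{prop}

\emph{Proof.} Here $\g$ acts $\kappa$-linearly on $P$. Apply Lemma \ref{ros} to $\mathcal F=\g\cup\{X\}$. We have $r+s=m-\rho$, so $(X_1,\dots,X_r;u_1,\dots,u_\rho,f_1,\dots,f_s)$ is an integrable system preserved by $\g$. Now use Theorem \ref{t1}. \fin

\emph{Proof of Theorem \ref{t2}\textup{(i)}.} Necessity is part of Theorem \ref{t1}. For sufficiency, Proposition \ref{vertical} applies if $\rho=0$, since then $B^T=\bbC$. If $\rho=1$, then $B^T=\bbC[[u]]$ for a monomial $u$, and the proposition applies if $\g u=0$.

It remains to treat the case where $\kappa=\bbC((u))$ and $Nu\ne0$ for some $N\in\g$. Commuting vector fields in one variable are proportional, so $\g=\bbC N\oplus\g_0$ with $\g_0u=0$. We apply differential Galois theory a second time, now to $N$.

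The space $W$ is a differential module over $(\kappa,N)$. Let $\Pi$ be its Picard--Vessiot field over the algebraic closure $\bar\kappa$, and $\Delta$ its Galois group. By the Hukuhara--Turrittin theorem \cite[Chapter 3]{PS}, $\Pi$ lies in a Picard--Vessiot extension of $\bar\kappa$ generated by powers $u^c$, exponentials of elements of $\bar\kappa$, and $\log u$. A differential automorphism multiplies the first two kinds of generators by constants and adds a constant to $\log u$. Hence $\Delta$ is commutative.

On $\Pi\otimes_\kappa P\subset\Pi(t,w)$, extend $N$ by the Leibniz rule, extend $X$ and $\g_0$ $\Pi$-linearly, and let $\Delta$ act on $\Pi$. All these operators commute. Let $W_0$ be the kernel of $N$ in $\Pi\otimes_\kappa W$, and $P_0$ the $\bbC$-algebra that it generates. The space $W_0$ spans $\Pi\otimes_\kappa W$, and $N$-invariant elements that are independent over $\bbC$ are independent over $\Pi$. Therefore
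\[
\Pi\otimes_\bbC P_0=\Pi\otimes_\kappa P,\qquad \dim P_0=m-1 .
\]

Apply Lemma \ref{ros} to $P_0$, $W_0$ and $\mathcal F=\Delta\cup\g_0\cup\{X\}$. We get $X_1=X,\dots,X_r$ and $f_1,\dots,f_s$ with $r+s=m-1$. Extend the $X_i$ $\Pi$-linearly. The $X_i$ and $f_j$ are $N$-invariant, because $N$ annihilates $P_0$ and preserves $\Pi$. They are $\Delta$-invariant, so their coefficients in the coordinates $(t,w)$ lie in $\Pi(t,w)^\Delta=\bar\kappa(t,w)\subset\bar F$. The $f_j$ are algebraically independent over $\Pi$, hence functionally independent. Finally $X_iu=0$ while $Nu\ne0$.

Thus $(X_1,\dots,X_r,N;f_1,\dots,f_s)$ is an integrable system over $\bar F$, preserved by $N$ and by $\g_0$. Theorem \ref{t1} finishes the proof. \fin

\section{Monodromy and meromorphic integrability}

From now on $X$ has no zero on $\Gamma$, except in the first half of the proof in Section 7, which does not use this section. Continuation along loops defines a subgroup $\Lambda\subset G$, acting on $A$ by the convergent germs obtained by integrating $X$ along these loops. An element of $L$ fixed by $\Lambda$ is meromorphic on $\Gamma$. By the Galois correspondence, $\Lambda$ is therefore Zariski dense in each $G_n$.

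The subgroup $\Lambda^0=\Lambda\cap G^0$ defines a finite unramified cover of $\Gamma$. A meromorphic germ at $x_0$ which is invariant under $X$ and $\Lambda^0$ extends along this cover, by transport with the flow.

\medskip
\emph{Proof of Theorem \ref{t3}\textup{(i)}.} Suppose that $G^0$ is Abelian, that $T$ converges and that $\g B^T=0$. The compact form of $T$ acts by flows of convergent fields over bounded times, hence on a common neighbourhood of $x_0$. Weight components are integrals over this compact group, so those of a convergent series converge. We may therefore take the coordinates $(t,y)$ of Section 4 to be convergent.

Define $\kappa$, $P$ and $W$ as before, with $\bbC\{y\}$ in place of $B$. By Lemma \ref{conn}, $\Lambda^0$ acts $\kappa$-linearly, and it preserves $W$. Lemma \ref{ros} for $\mathcal F=\Lambda^0\cup\{X\}$ gives, as in Proposition \ref{vertical}, a $\Lambda^0$-invariant integrable system of convergent meromorphic germs. This proves (M). The hypothesis $\g B^T=0$ is automatic when $\rho=0$.

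Conversely, suppose that $\rho=0$ and (M) holds. Then $\g$ is Abelian and preserves a system $(X_i;f_j)$ of convergent meromorphic germs. Write $Z\in\Lie T$ as $\sum c_iX_i$ with $c_i\in F$. As in the proof of Theorem \ref{t1}, the $c_i$ and $f_j$ are annihilated by all the fields of the system, hence by $X$ and $\Lie T$.

By (D1) and (D2), each of these functions is a quotient of two elements of some $B_\chi$. Since $\rho=0$, the spaces $B_\chi$ consist of polynomials in the formal coordinates $y$. So $c_i,f_j\in\bbC(y)$. Now $dc_i\wedge df_1\wedge\dots\wedge df_l=0$, so $c_i$ is algebraic over $\bbC(f_1,\dots,f_l)$.

It follows that, for some convergent $b\ne0$, the element $bc_i$ is integral over the ring of convergent series. It then lies in $A$, which is integrally closed. By Artin's theorem \cite{Ar}, a formal solution of an analytic equation can be approximated to any order by convergent solutions. Our equation has finitely many roots, so $bc_i$ converges. Thus $Z$ is both a convergent meromorphic field and a formal field without poles, and so it converges. \fin

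\emph{Proof of Theorem \ref{t3}\textup{(ii)}.} By (i) it suffices to show that, if $G^0$ is Abelian, then $\rho=0$ and $T$ converges. A power of the given monodromy element lies in $\Lambda^0$. In convergent flow-box coordinates, this power or its inverse has the form $\varphi(t,y)=(t+\tau(y),\psi(y))$, where $\tau(0)=0$ and $\psi$ is a contraction. Replacing $t$ by the convergent series $t+\sum_{j\ge0}\tau\circ\psi^j$, we may assume that $\tau=0$.

By the Poincar\'e--Dulac theorem for contractions \cite[\S5]{IY}, there are convergent coordinates $y$ in which the semisimple part $S$ of $d\psi(0)$ is diagonal and commutes with $\psi$. Then $S$ is the semisimple part of $\varphi$ on each $A_n$, so $S\in T$. The eigenspaces of $S$ in $B$ consist of polynomials, and only the constants are fixed. Hence $\rho=0$. Every element of $\g$ commutes with $X$ and $S$, so it is a polynomial vector field in these coordinates. In particular $T$ converges. \fin

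\section{Cyclic monodromy and counterexamples}

All our examples rest on one observation. Let $S$ generate a Zariski dense subgroup of a diagonal torus $T$, and let $N$ be a $T$-invariant formal vector field vanishing to order at least $2$. Suppose that $\Lambda$ is generated by $S\circ\exp N$. This is a Jordan decomposition on each $A_n$, so the density of $\Lambda$ gives
\begin{equation}\label{cyc}
G=T\times\exp(\bbC N),\qquad G_1=T,\qquad \g=\Lie T+\bbC N .
\end{equation}

\begin{lemma}\label{coh}
In a ring of complex formal power series, let $u_1\ne u_2$ be monomials of the same degree. Let $E_1,E_2$ be diagonal linear vector fields with rational coefficients such that $E_iu_j=\delta_{ij}u_j$. Put $\lambda=\sqrt2$, $Z_0=E_1+\lambda E_2$ and $v=u_1+u_2$. In the algebraic closure of the fraction field:

\textup{(a)} $Z_0f=0$ implies $E_1f=E_2f=0$;

\textup{(b)} the equation $Z_0\psi=u_2/v^2$ has no solution.
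\end{lemma}

\emph{Proof.} Passing to the coefficients of the minimal polynomial in (a), and to the average of the conjugates in (b), we may work in the fraction field.

(a) By (D2), $f$ is a quotient of two eigenvectors of $Z_0$ with the same eigenvalue. This eigenvalue is $a+\lambda b$ with $a,b\in\mathbb Q$, and it determines the eigenvalues $a$ and $b$ of $E_1$ and $E_2$.

(b) Put $v_1=Z_0v=u_1+\lambda u_2$. If $\psi$ is a solution, then $\psi_1=\psi+u_2/(vv_1)$ satisfies
\[
Z_0\psi_1=\frac1v\,Z_0\Big(\frac{u_2}{v_1}\Big)=\frac{(\lambda-1)u_1u_2}{v\,v_1^2}.
\]
The series $v$ is a monomial times the sum of two coprime non-constant monomials. So it has an irreducible factor $\pi$ that does not divide $u_1u_2$. Then $\pi$ does not divide $v_1=Z_0v$. It follows that $\pi$ is a simple factor of $v$ and does not divide $Z_0\pi$.

The right-hand side thus has a simple pole along $\pi$. But $Z_0\psi_1$ has no pole along $\pi$ if $\psi_1$ has none, and has a pole of order $j+1$ if $\psi_1$ has one of order $j\ge1$. This is a contradiction. \fin

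\emph{Proof of Theorem \ref{t2}\textup{(ii)}.} Choose two independent $T$-invariant monomials $u_1,u_2$ in $y$. Taking powers, we may assume that they have the same degree. With the notation of Lemma \ref{coh}, put $N=vZ_0$. Choose $Z\in\Lie T$ such that $\exp(2\pi iZ)$ generates a Zariski dense subgroup of $T$, and let
\[
X=x\frac{\partial}{\partial x}+Z+N,\qquad x_0=(1,0).
\]
The three summands commute, so $\Lambda$ is generated by $\exp(2\pi iZ)\circ\exp(2\pi iN)$, and (\ref{cyc}) holds. By Theorem \ref{t1}, it suffices to show that $N$ preserves no integrable system over $\bar F$.

Consider the closed forms $\eta=du_1/u_1$ and $\omega=\lambda\,du_1/u_1-du_2/u_2$. They satisfy $\eta(N)=v$ and $\omega(N)=0$. Let $V$ be a vector field over $\bar F$ commuting with $N$, and put $h=\eta(V)$ and $c=\omega(V)$. Since the forms are closed, $Nc=0$ and $Nh=Vv$. Now $Vu_1=hu_1$ and $Vu_2=(\lambda h-c)u_2$, so the second equation reads $vZ_0h=hZ_0v-cu_2$. That is,
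\[
Z_0(h/v)=-c\,u_2/v^2 .
\]
As $Z_0c=0$, Lemma \ref{coh}(b) forces $c=0$.

Suppose that $N$ preserves a system $(X_i;f_j)$. We have just shown that $\omega(X_i)=0$ for all $i$. By Lemma \ref{coh}(a), $E_2$ annihilates the $f_j$, so it is a linear combination of the $X_i$. This contradicts $\omega(E_2)=-1$. \fin

\emph{Proof of Theorem \ref{t3}\textup{(iii)}.} Let $u$ be a non-constant $T$-invariant monomial, and let $E=\sum e_iy_i\,\partial/\partial y_i$ be a field with rational $e_i$ and $Eu=u$. Let $\theta(u)\,\partial/\partial u$, with $\theta=u^2+\cdots$, be the formal vector field whose time-one map is $u+u^2$. The series $\theta$ diverges \cite{Ba}. Put $N=(\theta(u)/u)E$. Then $\exp N$ is the convergent germ $y_i\mapsto y_i(1+u)^{e_i}$.

Let $S$ generate a Zariski dense subgroup of $T$, and put $\varphi=S\circ\exp N$. We suspend $\varphi$: take $X=\partial/\partial t$ on $\bbC\times(\bbC^{m-1},0)$ and identify $(t+1,y)$ with $(t,\varphi(y))$. Along $\Gamma=\bbC/\mathbb Z$ the monodromy is generated by $\varphi$. So (\ref{cyc}) holds and $T$ converges.

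Suppose that (M) holds, so that $N$ preserves a system $(X_i;f_j)$ of convergent meromorphic germs. Then $Ef_j=0$, so $E$ is a combination of the $X_i$. Hence some $V=X_i$ has $Vu\ne0$. From $[N,V]=0$ we get $N(Vu)=\theta'(u)\,Vu$, that is,
\[
\frac{u\,\theta'(u)}{\theta(u)}=\frac{E(Vu)}{Vu}.
\]
The right-hand side is a convergent meromorphic germ. So the power series $u\theta'/\theta$ converges, and then $\theta$ converges, a contradiction.

For the second system, recall that $\theta\,\partial/\partial u$ is conjugate to a polynomial field $\tilde\theta\,\partial/\partial u$ by a formal change $u\mapsto uc(u)$ with $c(0)=1$. The $T$-equivariant change $y_i\mapsto y_ic(u)^{e_i}$ conjugates $N$ to $\tilde N=(\tilde\theta(u)/u)E$. The suspension of $S\circ\exp\tilde N$ therefore has the same group $G$ up to formal conjugacy. It satisfies (M): take the fields $X$, $\tilde N$ and a basis of $\Lie T$, together with $m-2-\dim T$ independent Laurent monomials annihilated by $E$ and $\Lie T$. \fin

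\section{Cotangent lift and Hamiltonian systems}

Let $X=X_H$ on a symplectic manifold of dimension $2d$. We call $X$ \emph{formally Liouville integrable} along $\Gamma$ if it has $d$ independent first integrals in involution which are finite-valued formal meromorphic along $\Gamma$. By Proposition \ref{descent}, $G$ preserves $H$ and the symplectic form. By the same proposition, formal Liouville integrability amounts to the existence of $d$ independent elements of $\bar F$ in involution that are annihilated by $X$ and $\g$.

\medskip
\emph{Proof of Theorem \ref{t4}.} A Liouville integrable system is integrable of type $(d,d)$, so necessity follows from Theorem \ref{t1}.

Suppose that $\g$ is Abelian and $\dim T\ge d-2$. Each $Y\in\g$ is the Hamiltonian field of a series $H_Y\in A$ vanishing to order at least $2$. The brackets $\{H_Y,H_{Y'}\}$ are constant and vanish at $x_0$, so they are zero. Also $\{H,H_Y\}=0$. If $H$ and the $H_Y$ have functional rank $d$, we are done.

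Otherwise their rank is at most $d-1$. The field $X$ and a basis of $\Lie T$ are generically independent, so the rank is $d-1$, $\dim T=d-2$, and $\g$ lies in the $F$-span of $X$ and $\Lie T$. In the coordinates of Section 4 there are $2d-1-\dim T=d+1$ independent Laurent monomials annihilated by $X$ and $\Lie T$, hence by $\g$. One of them is independent of $H$ and the $H_Y$. It is in involution with them, and so provides the missing integral.

For the counterexample we take the cotangent lift of (\ref{ex}) and add $d-3$ linear factors. Put $v=y_1+y_2$ and
\[
H=x\xi+\sum_{j=1}^{d-3}\mu_jq_jp_j+h,\qquad h=v\,(y_1\eta_1+\sqrt2\,y_2\eta_2),
\]
where $(x,\xi)$, $(q_j,p_j)$ and $(y_i,\eta_i)$ are canonical pairs, and $1,\mu_1,\dots,\mu_{d-3}$ are independent over $\mathbb Q$. Let $\Gamma$ be the $x$-axis with the origin removed. The monodromy is generated by the flow at time $2\pi i$. By (\ref{cyc}), $G$ is Abelian, $\dim T=d-3$ and $X_h\in\g$.

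Put $\alpha=-y_2\eta_2/h$, and let $Z_0$ be as in Lemma \ref{coh} with $u_i=y_i$. Replacing the coordinates $(\eta_1,\eta_2)$ by $(\alpha,h)$, we find
\[
\delta:=\frac1vX_h=Z_0+\frac{y_2}{v^2}\,\frac{\partial}{\partial\alpha}.
\]
We claim that any $f\in\bar F$ with $\delta f=0$ is annihilated by $\partial/\partial y_1$, $\partial/\partial y_2$ and $\partial/\partial\alpha$ in these coordinates.

Passing to the minimal polynomial, we may assume that $f\in F$. Let $F_0$ be the fraction field of the ring of formal series at $x_0$ in all the variables except $\eta_1,\eta_2$. Expansion by degree in $\eta$ embeds $F$ in $F_0(\alpha)((h))$, and the four derivations just mentioned act coefficientwise. Write a non-zero coefficient of $f$ as $c\,Q_1/Q_2$, with $c\in F_0$ and with $Q_1,Q_2$ monic and coprime in $F_0[\alpha]$.

The derivation $\delta$ lowers the degree of a monic polynomial. Since $Q_2$ divides $\delta Q_2$, we get $\delta Q_2=0$, and then $Z_0c=0$ and $\delta Q_1=0$. If one of the $Q_i$ were $\alpha^n+b\alpha^{n-1}+\cdots$ with $n\ge1$, we would have $Z_0b=-ny_2/v^2$, contrary to Lemma \ref{coh}(b). So the coefficient equals $c$, which is independent of $y$ by Lemma \ref{coh}(a). This proves the claim.

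Thus the differential of every $\g$-invariant function lies in the span of $dh$ and of the differentials of the $2(d-2)$ variables $x,\xi,q_j,p_j$. Isotropic subspaces of this span have dimension at most $d-1$. So there cannot be $d$ independent $\g$-invariant functions in involution. \fin

\end{document}
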